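\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{namedThm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{supplyThm}{Supply--Demand Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Orthogonal circle patterns and the characterization of Gabriel
drawable triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

%---------------------------------------------------------------------

\section{Introduction}

The \emph{Gabriel graph} of a finite set of points in the plane joins two
points $u$ and $v$ if the closed disc with diameter $uv$ contains no third
point of the set. It is a subgraph of the Delaunay triangulation, and it
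contains the Euclidean minimum spanning tree. An abstract graph is
\emph{Gabriel drawable} if it is isomorphic to the Gabriel graph of some
point set.

We consider the question of which triangulations are Gabriel drawable. It is
one of the open problems on proximity drawings collected in
\cite{BrandenburgEtAl2004}; see also \cite{Liotta2013}. The answer is theorem
\ref{thm:gabriel}: a triangulated disc is Gabriel drawable if and only if no
cycle of length three or four encloses a vertex. This was known for
triangulations without interior vertices \cite{LubiwSleumer1993}. In general,
the condition was known to yield a drawing with acute triangles
\cite{Maehara2003}, but the Gabriel graph of such a drawing may have
additional edges.

We also determine the triangulations that have a Gabriel drawing with convex
boundary (theorem \ref{thm:convex}), and all graphs, triangulated or not,
that are subgraphs of Gabriel graphs (theorem \ref{thm:weak}). The three
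characterizations are purely combinatorial. We do not characterize the
Gabriel drawable graphs with arbitrary faces.

All of this is derived from theorem \ref{thm:angles}, which says exactly
which boundary angles can be prescribed for a convex drawing with acute
triangles. Its proof uses a concave functional whose maximum is a pattern of
orthogonal circles. The freedom in the boundary angles allows us to draw the
chordless pieces of a triangulation as thin needles, and these can be put
together without creating unwanted edges.

%---------------------------------------------------------------------

\section{A short account of earlier results}\label{sec:survey}

Gabriel and Sokal \cite{GabrielSokal1969} introduced their graph for the
analysis of geographic data. Its combinatorics was first studied by Matula
and Sokal \cite{MatulaSokal1980}, who showed that it is planar, that its
triangles and quadrilaterals contain no vertices, and that it has at most
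$3n-8$ edges if it has $n\geq5$ vertices.

Converse statements have been obtained mainly for graphs without interior
vertices. Bose, Lenhart, and Liotta \cite{BoseLenhartLiotta1996} determined
the Gabriel drawable trees. The following theorem is from
\cite{LubiwSleumer1993}. Lenhart and Liotta \cite{LenhartLiotta1997} extended
it to all $2$-connected outerplanar graphs.

\begin{namedThm}[Lubiw and Sleumer]
Every triangulated disc without interior vertices is Gabriel drawable.
\end{namedThm}

Each interior vertex adds a nonlinear closing condition on the angles of a
drawing. Since the triangles of a Gabriel graph are acute, the first thing to
ask is whether these conditions can be met with acute angles. This was
decided by Maehara \cite{Maehara2003}.

\begin{namedThm}[Maehara]
A triangulated disc can be drawn in the plane with acute triangles if and
only if no cycle of length three or four encloses a vertex.
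\end{namedThm}

Maehara places the vertices at the centers of circles, with adjacent circles
intersecting orthogonally. Kim and Walsh \cite{KimWalsh2016} derive this
theorem from Andreev's theorem on hyperbolic polyhedra, and they extend it to
the sphere and to triangulated planar domains with holes. These are the
results closest to ours. We use the same kind of circle pattern, and we treat
a quadrilateral face as Kim and Walsh do, by a circle of radius zero in its
middle.

An acute drawing need not be a Gabriel drawing. In a fan of five equilateral
triangles around a common vertex, for instance, the two free ends are joined
in the Gabriel graph. The difficulty disappears if the boundary is convex. An
acute triangulation of a convex polygon is both the Delaunay triangulation
and the Gabriel graph of its vertices; compare
\cite{EppsteinSullivanUngor2004}. Such \emph{Gabriel triangulations} are used
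in geometric routing \cite{BonichonEtAl2016,DehkordiEtAl2015}. But we will
see that convexity is a real restriction. Already an octagon triangulated
with four ears has no convex acute drawing.

For comparison, the realizability of a triangulation as a Delaunay
triangulation is decided by a linear program, by a theorem of Rivin
\cite{Rivin1996}. Dillencourt and Smith asked for a purely combinatorial
criterion; see \cite{PadrolZiegler2016}. Theorem \ref{thm:convex} provides
such a criterion for Gabriel triangulations.

Finally, one may require only that the discs over the edges be empty, and
ignore the non-adjacent pairs. Such \emph{weak} proximity drawings were
introduced by Di~Battista, Liotta, and Whitesides \cite{DiBattistaEtAl2006}.
They are the subject of theorem \ref{thm:weak}.

%---------------------------------------------------------------------

\section{Main results}\label{sec:main}

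We first fix the terminology. A \emph{drawing} of a finite simple graph
places the vertices at distinct points of the plane, and represents the edges
by segments. We use the same letter for a vertex and for its position. A
point $z$ lies outside the closed disc with diameter $ab$ if and only if
\begin{equation}\label{eqn:outside}
(a-z)\cdot(b-z)>0,
\end{equation}
that is, if and only if $\angle azb<\pi/2$.

\begin{definition}
A drawing is a \emph{weak Gabriel drawing} if (\ref{eqn:outside}) holds for
every edge $ab$ and every third vertex $z$. It is a \emph{strict Gabriel
drawing} if, in addition, every pair $a,b$ of non-adjacent vertices is
\emph{blocked} by some vertex $z$, meaning that $(a-z)\cdot(b-z)<0$.
\end{definition}

A strict Gabriel drawing is the Gabriel graph of its vertices, and it remains
so when the vertices are slightly moved. In particular, the coordinates can
be made integral.

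A cycle is \emph{short} if it has length three or four. A cycle in a plane
graph \emph{encloses} the vertices in the bounded component of its
complement. We call a plane graph \emph{admissible} if no short cycle
encloses a vertex.

A \emph{disc complex} $\Sigma$ is a cell decomposition of the closed disc
whose graph is simple and whose faces are bounded by short cycles. If all
faces are triangles, it is a \emph{triangulated disc}. A plane drawing of
$\Sigma$ is called \emph{orthic} if every triangle is acute and every
quadrilateral is convex with perpendicular diagonals.

A \emph{chord} is an interior edge whose ends both lie on the boundary.
Suppose $ab$ is a boundary edge or a chord. Removing $a$ and $b$ from the
boundary cycle leaves one path in the first case and two in the second. The
vertex sets of these paths are the \emph{arcs} of $ab$. For a function
$\kappa$ on vertices, we write $\kappa(A)=\sum_{v\in A}\kappa_v$.

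\begin{theorem}\label{thm:angles}
Let $\Sigma$ be a disc complex, and let angles $\kappa_v\in(0,\pi)$ with sum
$2\pi$ be assigned to the boundary vertices. There is an orthic drawing of
$\Sigma$ whose boundary is a convex polygon with exterior angles $\kappa_v$,
if and only if
\begin{enumerate}
\item[(i)] $\Sigma$ is admissible, and
\item[(ii)] $\kappa(A)>\pi/2$ for every arc $A$.
\end{enumerate}
Every such drawing is a weak Gabriel drawing. If $\Sigma$ is a triangulated
disc, it is a strict Gabriel drawing.
\end{theorem}

Section \ref{sec:proofAngles} contains the proof. Our principal result is the
next theorem, in which the boundary is free to be non-convex.

\begin{theorem}\label{thm:gabriel}
The graph of a triangulated disc is Gabriel drawable if and only if the disc
is admissible. In this case it has a strict Gabriel drawing.
\end{theorem}

The chords cut a triangulated disc into chordless triangulated discs, its
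\emph{pieces}. The pieces are the nodes of a tree whose edges are the chords.
A piece with exactly one chord in its boundary is called an \emph{end}.

\begin{theorem}\label{thm:convex}
A triangulated disc is isomorphic to a Gabriel triangulation, that is, to a
Gabriel graph which triangulates the convex hull of its vertices, if and only
if it is admissible and has at most three ends.
\end{theorem}

Both criteria can be tested in linear time. Indeed, in a triangulated disc, a
short cycle enclosing no vertex bounds either one face or two adjacent faces.
So the disc is admissible precisely when it has as many $3$-cycles as faces
and as many $4$-cycles as interior edges. These cycles can be counted in
linear time in a planar graph \cite{ChibaNishizeki1985}.

Theorem \ref{thm:gabriel} also identifies the graphs for which the bound of
Matula and Sokal is attained.

\begin{corollary}
A graph with $n\geq5$ vertices and $3n-8$ edges is Gabriel drawable if and
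only if it is the graph of an admissible triangulated disc with five boundary
vertices.
\end{corollary}

The last theorem makes no assumption on faces or connectivity.

\begin{theorem}\label{thm:weak}
A finite simple graph has a weak Gabriel drawing (equivalently, it is
isomorphic to a subgraph of a Gabriel graph) if and only if it has an
admissible embedding in the plane.
\end{theorem}

Theorems \ref{thm:gabriel}--\ref{thm:weak} and the corollary are proved in
section \ref{sec:consequences}.

%---------------------------------------------------------------------

\section{The proof of theorem \ref{thm:angles}}\label{sec:proofAngles}

In section \ref{sec:empty}, we show that convex orthic drawings are Gabriel
drawings and that the conditions of the theorem are necessary. Sufficiency is
proved in two steps. Section \ref{sec:functional} reduces the existence of a
drawing to a system of linear equations and inequalities for angles, and
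section \ref{sec:linear} solves this system. The first step is the method of
coherent angle systems of Colin~de~Verdi\`ere \cite{ColindeVerdiere1991},
Br\"agger \cite{Bragger1992}, and Rivin \cite{Rivin1994}. The use of a flow
theorem in the second step is as in \cite{ColindeVerdiere1991} and
\cite{BobenkoSpringborn2004}.

The following notation is used throughout. Let $V$ be the vertex set of
$\Sigma$. Subdivide every quadrilateral into four triangles by a new point,
its \emph{center}. The centers do not belong to $V$. In an orthic drawing, a
center is placed where the diagonals meet. Let $\T$ be the set of triangles
of the subdivided disc. A \emph{corner} is a pair $(v,T)$, where $T\in\T$ and
$v\in V$ is a vertex of $T$. Thus, $T$ has $n_T=3$ corners if it is a face of
$\Sigma$, and $n_T=2$ corners if it is part of a quadrilateral.

\subsection{Empty discs and the necessity of the conditions}
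\label{sec:empty}

The first proposition goes back to Matula and Sokal \cite{MatulaSokal1980}.

\begin{proposition}\label{prop:necessary}
A weak Gabriel drawing is an admissible plane graph.
\end{proposition}

\begin{proof}
By (\ref{eqn:outside}), no vertex lies in the interior of an edge. Two
crossing edges would be the diagonals of a convex quadrilateral, one of whose
angles is at least $\pi/2$. This contradicts (\ref{eqn:outside}), so the
drawing is plane. If a cycle encloses a vertex $z$, then the angles which its
edges subtend at $z$ add up to at least $2\pi$. Each of them is less than
$\pi/2$, so there are at least five.
\end{proof}

\begin{proposition}\label{prop:convexGabriel}
An orthic drawing with convex boundary is a weak Gabriel drawing. If all
faces are triangles, it is a strict Gabriel drawing.
\end{proposition}

\begin{proof}
We use the standard lifting to the paraboloid. Let $h$ be the function on the
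polygon which is affine on each $T\in\T$ and equals $|p|^2$ at every vertex
or center $p$. Let $h_T$ be the affine extension of $h|_T$. A point $z$ lies
strictly outside the circumcircle of $T$ if and only if $|z|^2>h_T(z)$.
Consequently, $h$ is convex across an interior edge if the two opposite
angles add up to at most $\pi$, and it has a proper crease if the sum is
smaller.

Here, all angles are acute except for the right angles at the centers. So $h$
is convex across every interior edge, and it has a proper crease unless the
edge separates two quadrilaterals. Since the polygon is convex, $h$ is a
convex function. Therefore $h\geq h_T$, and the set $C_T=\{h=h_T\}$ is
convex.

Let $ab$ be an edge of $\Sigma$ and $z\in V\setminus\{a,b\}$. If $z$ lies on
the line $ab$, then $\angle azb=0$. Otherwise, by convexity of the polygon,
there is a triangle $T=abw$ in $\T$ on the same side of $ab$ as $z$. If
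$z=w$, then $T$ is a face of $\Sigma$ and $\angle azb$ is acute. Suppose
$z\neq w$. Each of $aw$ and $bw$ is a boundary edge or a proper crease, so
$C_T$ is contained in the angular sector of $T$ at $w$. Hence $z\notin C_T$.
This means that $z$ is strictly outside the circumcircle of $T$, and so
$\angle azb<\angle awb\leq\pi/2$.

Now suppose that all faces are triangles. Then all creases are proper, and
$C_T=T$. Let $a$ and $b$ be non-adjacent, and let $T$ be a triangle
containing their midpoint $m$. At least one of $a$, $b$ is not in $T$, so
\begin{equation*}
h_T(m)<\tfrac12\big(|a|^2+|b|^2\big)=|m|^2+\tfrac14|a-b|^2 .
\end{equation*}
The affine function $p\mapsto h_T(p)-2m\cdot p+|m|^2$ is therefore less than
$\frac14|a-b|^2$ at $m$, and hence also at some vertex $z$ of $T$. Its value
there is $|z-m|^2$. So $z$ blocks the pair $a,b$.
\end{proof}

This proves the last two assertions of theorem \ref{thm:angles}. Together
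with proposition \ref{prop:necessary}, it shows that condition (i) is
necessary.

To see that (ii) is necessary, let $A$ be an arc of the edge $ab$. Consider
the polygon bounded by $ab$ and the boundary path through $A$. Its interior
angles have the sum $|A|\pi$, and the angle at $v\in A$ is $\pi-\kappa_v$.
So its angles at $a$ and $b$ add up to $\kappa(A)$. The polygon contains a
face with side $ab$. In an acute triangle, and also in a convex quadrilateral
with perpendicular diagonals, two adjacent angles add up to more than
$\pi/2$. Hence
\begin{equation}\label{eqn:arc}
\kappa(A)>\pi/2 .
\end{equation}
This argument remains valid if some exterior angles vanish.

\subsection{The functional. From coherent angles to drawings}
\label{sec:functional}

Let $\Theta_v=2\pi$ for interior vertices and $\Theta_v=\pi-\kappa_v$ for
boundary vertices.

\begin{definition}
A \emph{coherent angle system} assigns an angle $\alpha_{v,T}\in(0,\pi/2)$ to
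every corner, in such a way that
\begin{equation}\label{eqn:coherent}
\sum_{v}\alpha_{v,T}=(n_T-1)\frac{\pi}{2}\quad\text{for all }T\in\T,
\qquad
\sum_{T}\alpha_{v,T}=\Theta_v\quad\text{for all }v\in V.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:variational}
If a coherent angle system exists, then $\Sigma$ has an orthic drawing whose
boundary is a convex polygon with exterior angles $\kappa_v$.
\end{proposition}

\begin{proof}
Let
\begin{equation*}
L(\alpha)=\int_0^{\alpha}\log\cot t\;dt .
\end{equation*}
This function is continuous and concave on $[0,\pi/2]$. Its derivative tends
to $+\infty$ at $0$ and to $-\infty$ at $\pi/2$. Consider the functional
\begin{equation*}
W(\alpha)=\sum_{(v,T)}L(\alpha_{v,T})
\end{equation*}
on the compact polytope of all solutions of (\ref{eqn:coherent}) with
$0\leq\alpha_{v,T}\leq\pi/2$, and let $\alpha$ be a maximum point.

Let $\alpha^0$ be a coherent angle system. If some $\alpha_{v,T}$ were $0$ or
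$\pi/2$, then the derivative of $W\big((1-t)\alpha+t\alpha^0\big)$ would tend
to $+\infty$ as $t\downarrow0$, because each such corner contributes a term
tending to $+\infty$ and the other terms stay bounded. This is impossible at
a maximum. So $\alpha$ is coherent, and there are Lagrange multipliers
$\lambda_v$ and $\mu_T$ with
\begin{equation*}
\log\cot\alpha_{v,T}=\lambda_v+\mu_T .
\end{equation*}
Put $r_v=e^{\lambda_v/2}$ for $v\in V$, and $r_p=0$ for every center $p$. In
each $T\in\T$, the numbers $\cot\alpha_{v,T}$ are then proportional to the
numbers $r_v^2$.

Give every edge $pq$ of $\T$ the length $\sqrt{r_p^2+r_q^2}$. A triangle with
vertices $1,2,3$ is then congruent to the triangle in $\mathbb{R}^3$ with
vertices $(r_1,0,0)$, $(0,r_2,0)$, $(0,0,r_3)$. It is not degenerate, since
at most one $r_i$ vanishes. The two sides issuing from vertex $i$ have the
scalar product $r_i^2$. So the cotangent of the angle there is $r_i^2$
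divided by twice the area. In particular, the angle at a center is right.

Thus, the angles at the corners of $T$ are acute, they have the sum
$(n_T-1)\pi/2$, and their cotangents are a common positive multiple of the
numbers $\cot\alpha_{v,T}$. Since the cotangent is strictly decreasing and
the two angle sums agree, the factor is $1$. The angles are therefore the
$\alpha_{v,T}$.

Glue the triangles along their edges. The total angle is $2\pi$ at every
interior vertex and every center, so the resulting disc is flat, and it
develops into the plane. Its boundary is mapped to a closed polygon which
turns by the angles $\kappa_v\in(0,\pi)$, and by $2\pi$ in total. This is a
convex polygon, traversed once. The developing map preserves orientation, so
the number of preimages of a point is the winding number of the boundary
around it. Hence the map is an embedding. The four right angles at each
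center make the quadrilaterals convex with perpendicular diagonals.
\end{proof}

\begin{remark}
The circles with centers $v$ and radii $r_v$ intersect orthogonally along the
edges of $\Sigma$, and the four circles of a quadrilateral pass through its
center. In terms of the Lobachevsky function $\Lambda$, one has
$L(\alpha)=\Lambda(\alpha)+\Lambda(\pi/2-\alpha)$. So $W$ has the same form
as the angle functionals for orthogonal circle patterns in
\cite{Bragger1992,BobenkoSpringborn2004}.
\end{remark}

\subsection{The existence of coherent angle systems}\label{sec:linear}

The following proposition finishes the proof of theorem \ref{thm:angles}.

\begin{proposition}\label{prop:linear}
If conditions (i) and (ii) of theorem \ref{thm:angles} hold, then a coherent
angle system exists.
\end{proposition}

We need the following special case of a theorem of Gale; see
\cite[Ch.~II, \S1]{FordFulkerson1962}.

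\begin{supplyThm}
In a finite bipartite graph, let nonnegative supplies be given on one side
and nonnegative demands on the other, with equal totals. Suppose that the
demand of every set of nodes is at most the supply of its set of neighbors.
Then there are nonnegative weights on the edges whose sum at each node is its
supply or demand, respectively.
\end{supplyThm}

\begin{proof}[Proof of proposition \ref{prop:linear}]
For $S\subset V$, let $n_T(S)$ be the number of corners of $T$ at vertices of
$S$, and define
\begin{equation}\label{eqn:delta}
\delta(S)=\Theta(S)-\frac{\pi}{2}\sum_{T\in\T}\max\big(n_T(S)-1,\,0\big).
\end{equation}
We will show that
\begin{equation}\label{eqn:hall}
\delta(V)=0,\qquad\text{and}\qquad
\delta(S)>0\quad\text{if }\emptyset\neq S\neq V.
\end{equation}

Let us first see that this suffices. In terms of $\beta=\pi/2-\alpha$,
equations (\ref{eqn:coherent}) say that every triangle distributes the amount
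$\pi/2$ among its corners, and that the vertex $v$ receives
$D_v=d_v\pi/2-\Theta_v$, where $d_v$ is the number of corners at $v$. If all
$\beta_{v,T}$ are positive, then they are automatically less than $\pi/2$.
Now
\begin{equation*}
\delta(S)=\frac{\pi}{2}\,\big|\{T: n_T(S)>0\}\big|-D(S).
\end{equation*}
So (\ref{eqn:hall}) says that the totals agree and that the inequalities of
the supply--demand theorem are strict for nonempty proper subsets. Moreover,
$D_v=\delta(V\setminus\{v\})>0$. For small $\epsilon>0$, the theorem
therefore applies to the supplies $\pi/2-n_T\epsilon$ and the demands
$D_v-d_v\epsilon$. Adding $\epsilon$ at every corner gives the required
$\beta$.

\medskip
\emph{A formula for $\delta$.} Let $K$ be the subcomplex of $\Sigma$
consisting of the cells all of whose vertices lie in $S$. Suppose it has $E$
edges and $F$ faces, and that $B$ of its edges lie on the boundary of
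$\Sigma$. Let $k$ be the number of pairs $(e,f)$, where $e$ is an edge of $K$
and $f$ is an adjacent face not in $K$. Write $|f|$ for the number of sides
of $f$. Counting the two sides of each edge of $K$, we get
$2E=\sum_{f\in K}|f|+k+B$. A face in $K$ contributes $2|f|-4$ to the sum in
(\ref{eqn:delta}), and any other face contributes the number of its edges in
$K$. So this sum equals
\begin{equation*}
k+\sum_{f\in K}\big(2|f|-4\big)=4E-4F-k-2B .
\end{equation*}
Let $S_\partial$ be the set of boundary vertices in $S$. Then
$\Theta(S)=2\pi|S|-\pi|S_\partial|-\kappa(S_\partial)$, and we obtain
\begin{equation}\label{eqn:gaussBonnet}
\delta(S)=2\pi\chi(K)+\frac{\pi}{2}\,k-\pi\big(|S_\partial|-B\big)
-\kappa(S_\partial),
\end{equation}
where $\chi$ is the Euler characteristic. For $S=V$, this gives
$\delta(V)=0$.

\medskip
\emph{Reduction to connected sets.} The vertices at the corners of a triangle
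$T\in\T$ are pairwise adjacent in $\Sigma$. By (\ref{eqn:delta}), $\delta(S)$
is therefore the sum of the values of $\delta$ on the connected components of
$S$. So we may assume that $S$ is connected. Let $U=V\setminus S$.
Subtracting $\delta(V)=0$ from (\ref{eqn:delta}) gives
\begin{equation*}
\delta(S)=\frac{\pi}{2}\sum_{T\in\T}\min\big(n_T(U),\,n_T-1\big)-\Theta(U).
\end{equation*}
For the same reason as before, $\delta(S)=\sum_i\delta(V\setminus U_i)$,
where the $U_i$ are the components of $U$. Each $V\setminus U_i$ is
connected. So it is enough to prove $\delta(S)>0$ when both $S$ and $U$ are
connected and nonempty.

\medskip
\emph{The separating curve.} Under this assumption, $S$ and $U$ cannot
alternate around a quadrilateral. Otherwise, a path in $S$ together with a
diagonal would separate two vertices of $U$. So every face that meets both
sets has exactly two edges joining $S$ to $U$. Connect their midpoints inside
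the face. These segments form disjoint simple curves, each of which is closed
or ends on the boundary. Each curve separates the disc, and each
complementary region contains a vertex. Since $S$ lies in a single region,
and so does $U$, there is exactly one curve $\gamma$.

The region containing $S$ deformation retracts onto $K$. The retraction takes
$\gamma$ to a walk $\omega$ in $K$, which has exactly $k$ edges. There are
three cases.

If $\gamma$ is closed and $S$ lies inside, then $\chi(K)=1$ and
$S_\partial=\emptyset$. So $\delta(S)\geq2\pi$.

If $\gamma$ is closed and $U$ lies inside, then $\chi(K)=0$ and $K$ contains
the whole boundary. Equation (\ref{eqn:gaussBonnet}) becomes
\begin{equation*}
\delta(S)=\frac{\pi}{2}\,(k-4).
\end{equation*}
The closed walk $\omega$ winds once around any vertex of $U$. It decomposes
into cycles and doubly traversed edges, and one of the cycles encloses that
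vertex. By (i), $k\geq5$.

Finally, suppose $\gamma$ ends on the boundary. Then $\chi(K)=1$, and $K$
meets the boundary in a path from a vertex $a$ to a vertex $b$, where
possibly $a=b$. Thus $|S_\partial|-B=1$. The walk $\omega$ also leads from
$a$ to $b$. Let $A\neq\emptyset$ be the set of boundary vertices in $U$.
Equation (\ref{eqn:gaussBonnet}) becomes
\begin{equation*}
\delta(S)=\kappa(A)+\frac{\pi}{2}\,(k-2).
\end{equation*}
This is positive if $k\geq2$. If $k=1$, then $ab$ is an edge, $A$ is one of
its arcs, and $\delta(S)>0$ by (ii). If $k=0$, then $a=b$ and
$\delta(S)=\pi-\kappa_a>0$. This proves (\ref{eqn:hall}).
\end{proof}

%---------------------------------------------------------------------

\section{Gabriel drawings, Gabriel triangulations, and their subgraphs}
\label{sec:consequences}

In section \ref{sec:needles}, we use theorem \ref{thm:angles} to draw a
chordless disc as a needle. The needles are assembled in section
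\ref{sec:proofGabriel}. Sections \ref{sec:proofConvex} and
\ref{sec:proofWeak} deal with theorems \ref{thm:convex} and \ref{thm:weak}.

\subsection{Needles}\label{sec:needles}

\begin{proposition}\label{prop:needle}
Let $\Pi$ be an admissible triangulated disc without chords. Let its boundary
vertices be $u,\ v=z_0,\ z_1,\ldots,z_m$ in cyclic order, and let
$0<\epsilon<\pi/2$. Then $\Pi$ has a strict Gabriel drawing with the
following properties.
\begin{enumerate}
\item[(a)] The boundary is strictly convex, and its interior angle at $z_m$
is acute.
\item[(b)] Let $\nu$ be the unit normal of $uv$ that points into $\Pi$. For
every vertex $z\neq u,v$, the angle between $z-v$ and $\nu$ is less than
$\epsilon$, and $|z-v|\leq|u-v|\tan\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=\epsilon/(m+1)$. Since $m\geq1$, we have $\eta\leq\epsilon/2$. Put
\begin{equation*}
\kappa_u=\pi-\epsilon,\qquad
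\kappa_{z_0}=\kappa_{z_m}=\frac{\pi}{2}+\eta,\qquad
\kappa_{z_i}=\eta\quad(0<i<m).
\end{equation*}
These angles have the sum $2\pi$, and any two of them add up to less than
$3\pi/2$. As there are no chords, every arc consists of all but two boundary
vertices. So condition (ii) holds, and theorem \ref{thm:angles} provides a
strict Gabriel drawing with property (a).

For any vertex $z\neq u,v$, consider the triangle $uvz$. Its angle at $u$ is
at most $\epsilon$, and its angle at $v$ is at most $\pi/2-\eta$. Its angle
at $z$ is acute by (\ref{eqn:outside}). Hence the angles at $v$ and at $z$
both lie in $(\pi/2-\epsilon,\pi/2)$. Property (b) follows from this and the
law of sines.
\end{proof}

\subsection{Non-convex drawings. Proof of theorem \ref{thm:gabriel}}
\label{sec:proofGabriel}

Suppose that the graph of a triangulated disc $\Sigma$ is drawn as a Gabriel
graph. By proposition \ref{prop:necessary}, the drawing is plane and
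admissible. In particular, each triangle of $\Sigma$ bounds a bounded face of
the drawing. So the drawing extends to an embedding of the disc, and $\Sigma$
is admissible.

Conversely, let $\Sigma$ be admissible. Then so are its pieces. Order them in
such a way that each piece after the first meets the union of its
predecessors in exactly one chord. We add the pieces in this order. For the
union $\Sigma'$ of the pieces added so far, we maintain a strict Gabriel
drawing together with the following data. Every boundary edge $e$ of
$\Sigma'$ has a distinguished endpoint, its \emph{base}, and a unit normal
$\nu_e$, such that:
\begin{enumerate}
\item[(A)] If $e=uv$ has base $v$, then $\nu_e\cdot(w-v)<0$ for every
neighbor $w\neq u$ of $v$ in $\Sigma'$.
\item[(B)] If two different boundary edges $e$ and $e'$ have the same base,
then $\nu_e\cdot\nu_{e'}<0$.
\end{enumerate}

Draw the first piece by proposition \ref{prop:needle}, and use outward
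normals. Let the edge $z_{i-1}z_i$ have base $z_i$, let $z_mu$ have base
$z_m$, and let $uv$ have base $v$. Condition (A) holds by strict convexity.
Only $z_m$ is the base of two edges, and (B) holds because the angle there is
acute.

Now suppose the piece $\Pi$ is to be attached along the boundary edge $e=uv$
of $\Sigma'$ with base $v$. Draw $\Pi$ by proposition \ref{prop:needle}, and
move it by a similarity so that its edge $uv$ coincides with $e$ and
$\nu=\nu_e$. Call the vertices of $\Sigma'$ \emph{old}, and the vertices of
$\Pi$ other than $u$ and $v$ \emph{new}. The old vertices stay where they
are. For every new vertex $z$,
\begin{equation}\label{eqn:limit}
z\rightarrow v\qquad\text{and}\qquad\frac{z-v}{|z-v|}\rightarrow\nu_e
\qquad\text{as }\epsilon\rightarrow0 .
\end{equation}
Each of the finitely many statements below holds for all sufficiently small
$\epsilon$. To begin with, all vertices are distinct, and (A) implies
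\begin{equation}\label{eqn:obtuse}
(z-v)\cdot(w-v)<0
\end{equation}
for every new vertex $z$ and every old neighbor $w\neq u$ of $v$.

\medskip
\emph{Non-adjacent pairs are blocked.} This is known for pairs in $\Sigma'$
and for pairs in $\Pi$. It remains to consider a new vertex $z$ and an old
vertex $w\neq u,v$. If $w$ is adjacent to $v$, then $v$ blocks the pair $z,w$
by (\ref{eqn:obtuse}). Otherwise, some old vertex blocks the pair $v,w$. By
(\ref{eqn:limit}), it also blocks the pair $z,w$.

\medskip
\emph{The discs over the edges are empty.} Inequality (\ref{eqn:outside}) is
known if the edge and the third vertex both belong to $\Sigma'$ or both
belong to $\Pi$. Two cases remain.

Let $ab\neq uv$ be an edge of $\Sigma'$, and let $z$ be new. If
$v\notin\{a,b\}$, then $(a-z)\cdot(b-z)$ tends to $(a-v)\cdot(b-v)>0$. If the
edge is $vw$, then by (\ref{eqn:obtuse}),
\begin{equation*}
(v-z)\cdot(w-z)=|z-v|^2-(z-v)\cdot(w-v)>0 .
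\end{equation*}

Let $ab$ be an edge of $\Pi$ with $a$ new, and let $w\neq u,v$ be old. Then
$(a-w)\cdot(b-w)$ tends to $(v-w)\cdot(u-w)>0$ if $b=u$, and to $|v-w|^2>0$
if $b\neq u$.

So we have a strict Gabriel drawing of $\Sigma'\cup\Pi$.

\medskip
\emph{Conditions \textup{(A)} and \textup{(B)} persist.} The edge $e$ is no
longer on the boundary. The other boundary edges of $\Pi$ receive outward
normals and bases as in the first piece. These bases are new vertices, all of
whose neighbors lie in $\Pi$. So (A) and (B) hold for them as before.

A boundary edge $e'\neq e$ of $\Sigma'$ keeps its base and its normal. This
does not affect (B). Condition (A) has to be checked only if the base of $e'$
acquires a new neighbor $z$, that is, if the base is $v$ or $u$. If it is
$v$, then
\begin{equation*}
\nu_{e'}\cdot\frac{z-v}{|z-v|}\;\rightarrow\;\nu_{e'}\cdot\nu_e,
\end{equation*}
which is negative by (B). If it is $u$, then $\nu_{e'}\cdot(z-u)$ tends to
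$\nu_{e'}\cdot(v-u)$, which is negative by (A). This concludes the induction,
and theorem \ref{thm:gabriel} is proved.

\begin{proof}[Proof of the corollary]
A triangulated disc with five boundary vertices has $3n-8$ edges, so one
implication follows from theorem \ref{thm:gabriel}. Conversely, consider a
Gabriel graph with $n\geq5$ vertices and $3n-8$ edges. It is plane and
admissible, and it is connected because it contains a minimum spanning tree.
Euler's formula gives $\sum_f(|f|-3)=2$, where the sum includes the outer
face and $|f|$ is the length of the boundary walk. So the outer walk has
length at most five. If it were not a $5$-cycle, it would visit at most four
vertices, and any other vertex would be enclosed by a short cycle of this
walk. Hence it is a $5$-cycle, and all bounded faces are triangles.
\end{proof}

\subsection{Convex drawings. Proof of theorem \ref{thm:convex}}
\label{sec:proofConvex}

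Every end contains one arc of its chord. The arcs so obtained from different
ends are disjoint, and every arc of a chord contains the arc of an end.

A Gabriel triangulation is admissible by proposition \ref{prop:necessary},
and its triangles are acute. Its exterior angles are nonnegative and have the
sum $2\pi$. By (\ref{eqn:arc}), there cannot be four disjoint arcs. So there
are at most three ends.

Conversely, let $\Sigma$ be admissible with at most three ends. Choose three
different boundary vertices such that the arc of every end contains one of
them. Then every arc of a chord contains one of them. So does the arc of a
boundary edge, since it omits only two boundary vertices. Assign exterior
angles close to $2\pi/3$ to the three chosen vertices and small positive
angles to the others, with total $2\pi$. Condition (ii) holds, and theorem
\ref{thm:angles} yields a strict Gabriel drawing with convex boundary.

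\subsection{Arbitrary graphs. Proof of theorem \ref{thm:weak}}
\label{sec:proofWeak}

Necessity is proposition \ref{prop:necessary}. For the converse, let $G$ be
an admissible plane graph; we may assume that it has at least two vertices.
We will extend $G$ to an admissible disc complex without chords and with
$m\geq5$ boundary vertices. Theorem \ref{thm:angles} with $\kappa_v=2\pi/m$
then gives a weak Gabriel drawing of this complex, which restricts to a weak
Gabriel drawing of $G$.

Call a face \emph{small} if it is bounded and its boundary is a short cycle,
and \emph{large} otherwise. In an admissible graph, the inside of a short
cycle consists of one or two small faces. So a vertex added in a large face
is not enclosed by any of the existing short cycles. In particular, the graph
stays admissible if two different vertices on the boundary of a large face
are joined through this face by a new path of length five.

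A face incident with two components is large. So is the face between two
edges that are consecutive at a vertex and belong to different blocks. By
adding paths, we can therefore make the graph connected and reduce it to a
single block. Add one more path in the outer face. Now the graph is
$2$-connected, and every large face, including the outer one, is bounded by a
cycle $v_1\ldots v_m$ with $m\geq5$.

In each large face, insert a new cycle $y_1\ldots y_m$ and the edges
$v_iy_i$. This creates a collar of $m$ quadrilaterals. If the face is
bounded, continue inside the collar: insert a cycle $z_1\ldots z_m$, the
edges $z_iy_i$ and $z_iy_{i+1}$, and a vertex $c$ adjacent to all $z_i$. The
result is a disc complex. Its boundary is the cycle added in the outer face,
and it has no chords. We check that its short cycles enclose no vertices.
This has been seen above for those without inserted vertices.

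A cycle with both inserted and previous vertices contains a path from some
$v_i$ to some $v_j\neq v_i$ through the inserted vertices of one face. Such a
path has length at least three, with equality only for $v_iy_iy_jv_j$ with
$j=i\pm1$. If the cycle is short, it therefore bounds a quadrilateral of the
collar.

A short cycle consisting of inserted vertices lies in one of the bounded
large faces, because $m\geq5$. Suppose it avoids $c$. Then it lies in the
annulus between the cycles $y_1\ldots y_m$ and $z_1\ldots z_m$. Each of its
edges advances by at most two steps in the cyclic sequence
$y_1,z_1,y_2,z_2,\ldots$, which has length $2m>8$. So the cycle does not wind
around the annulus, and it bounds a disc inside the annulus. This disc has no
interior vertices. Suppose, finally, that the cycle passes through $c$. A
$3$-cycle $cz_iz_j$ bounds a face. In a $4$-cycle $cz_iwz_j$, either $w$ is
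one of the $z$'s, and the cycle bounds the two faces at the edge $cw$, or $w$
is one of the $y$'s, and the cycle bounds the two faces at the edge $z_iz_j$.

Hence the disc complex is admissible, and theorem \ref{thm:weak} is proved.

%---------------------------------------------------------------------

\end{document}
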